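\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\begin{document}
\title[Beyond Littlewood's exponent]{Almost periods and estimates for the Riemann zeta-function\\ beyond Littlewood's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The estimates for $\log\zeta(\alpha+it)$ that follow from the Riemann hypothesis are governed by the quantity $(\log t)^{2-2\alpha}$, whereas the true exponent is expected to be $1-\alpha$. For $\alpha>1$ these exponents measure how closely the function can approach its supremum. We prove unconditionally that $2-2\alpha$ can be replaced by $-\alpha-\varepsilon$ throughout a positive proportion of dyadic intervals, and by $-(3\alpha+1)/2-\varepsilon$ throughout almost every dyadic interval. This improves on the Riemann hypothesis by a power of $\log t$ for $\alpha>2$ and $\alpha>5$, respectively. The results cover the modulus, the argument, the logarithmic derivative and all the antiderivatives of $\log\zeta$. They do not reach the critical strip. Our main tools are an auxiliary function built on Farey fractions and an inequality for the level sets of real polynomials.
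\end{abstract}
\maketitle

\section{Introduction}

This paper uses the arithmetic of small integers, together with potential theory, to obtain information on the extreme values of $\zeta(s)$ that the explicit formula does not provide.

\subsection{Definitions} For an integer $n\ge-1$ and $\re s>1$ let
\[
Z_n(s)=\sum_{m\ge2}\frac{\Lambda(m)}{m^s(\log m)^{n+1}}=\sum_p\frac{\Li_{n+1}(p^{-s})}{(\log p)^n},
\qquad \Li_n(z)=\sum_{j\ge1}\frac{z^j}{j^n}.
\]
Thus $Z_{-1}=-\zeta'/\zeta$ and $Z_0=\log\zeta$. After analytic continuation,
\[
S_{n,\alpha}(t)=\tfrac1\pi\im\{i^nZ_n(\alpha+it)\}
\]
is the $n$-th antiderivative of $\frac1\pi\arg\zeta(\alpha+it)$ studied by Carneiro, Chirre and Milinovich \cite{CChM}. For $\alpha>1$ and $\theta\in\R$ we define the \emph{deficiency}
\[
\delta_{n,\alpha,\theta}(t)=\sup_{u\in\R}\re\{e^{-i\theta}Z_n(\alpha+iu)\}-\re\{e^{-i\theta}Z_n(\alpha+it)\}.
\]
For example, $\delta_{0,\alpha,0}(t)=\log\zeta(\alpha)-\log|\zeta(\alpha+it)|$. We write $|E|$ for the Lebesgue measure of $E\subset\R$.

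\subsection{Behavior in the critical strip} Under the Riemann hypothesis (RH), the method of Littlewood (see \cite[Chapter 14]{T}) gives
\begin{equation}\label{strip}
Z_n(\alpha+it)\ll_{n,\alpha}\frac{(\log t)^{2-2\alpha}}{(\log\log t)^{n+1}}\qquad(\tfrac12<\alpha<1).
\end{equation}
Bandlimited majorants yield explicit constants in \eqref{strip} and in its analogues on the critical line \cite{GG,CS,CCM,CChM}. Recent work on the line $\alpha=1$ refines the lower order terms \cite{CM,DYZZ}. A formalized proof of RH has now been released by Alp\"oge, with Claude (see the account \cite{B}). Our theorems do not depend on it.

The exponent $2-2\alpha$ has not been improved, although Montgomery \cite{M} conjectured that the correct one is $1-\alpha$. The source of the gap is the following. RH gives cancellation among the numbers $p^{it}$, $p\le y$, only when $y\gg(\log t)^2$, and the smaller primes are treated as if they could all point in the same direction. Dirichlet's theorem produces such an alignment only for $y=(\log t)^{1+o(1)}$. Over function fields, a bound of Littlewood's type for the order of vanishing is in fact attained \cite{U}. This suggests that further progress needs input of a different nature.

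\subsection{Behavior to the right of the strip} The same gap persists for $\alpha>1$, where $Z_n$ is bounded and the quantity to estimate is the deficiency. Littlewood's argument gives, under RH and for large $t$,
\begin{equation}\label{RH}
\delta_{n,\alpha,\theta}(t)\gg_{n,\alpha}\frac{(\log t)^{2-2\alpha}}{(\log\log t)^{n+1}}.
\end{equation}
Dirichlet's theorem gives $\delta_{n,\alpha,0}(t)\ll_{n,\alpha}(\log t)^{1-\alpha}$ for arbitrarily large $t$. We recall both arguments, for $\alpha\ge2$, after Lemma \ref{local}. Our main result improves the exponent in \eqref{RH}.

\begin{theorem}\label{main}
Fix $n\ge-1$, $\alpha\ge2$, $\theta\in\R$ and $\nu>\alpha$. Call an integer $k\ge1$ \emph{exceptional} unless
\begin{equation}\label{goal}
\delta_{n,\alpha,\theta}(t)\ge(\log t)^{-\nu}
\end{equation}
holds for every $t\in[2^k,2^{k+1}]$.
\begin{itemize}
\item[(i)] The number of exceptional $k\le K$ is at most $(\alpha/\nu+o(1))K$.
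\item[(ii)] If $\nu>(3\alpha+1)/2$, there is $c=c(\alpha,\nu)>0$ such that the number of exceptional $k\le K$ is $O(K^{1-c})$. Moreover, the set of $t\in[2,T]$ for which \eqref{goal} fails has measure $O\big(\exp((\log T)^{1-c})\big)$.
\end{itemize}
\end{theorem}

Part (i) goes beyond \eqref{RH} for every $\alpha>2$, with an exponent within $1+\varepsilon$ of the one in Dirichlet's construction. Part (ii) goes beyond \eqref{RH} for every $\alpha>5$.

Theorem \ref{main} is a consequence of a statement about the alignment itself. For an arbitrary function $f:\mathbb N\to\mathbb C$ put
\[
D_f(t;y)=\sum_{m\le y}|m^{it}-f(m)|^2 .
\]
Let $\cB_f(K;y,\eta)$ be the set of integers $1\le k\le K$ for which some $t\in[2^k,2^{k+1}]$ satisfies $D_f(t;y)\le\eta$.

\begin{theorem}\label{arith}
The following hold as the integer $K\to\infty$, uniformly in $f$.
\begin{itemize}
\item[(i)] For fixed $\kappa>1$,
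\[
\#\cB_f\big(K;K^\kappa,(\log K)^{-2}\big)\le\big(1/\kappa+o(1)\big)K.
\]
\item[(ii)] For fixed $\frac32<\kappa\le2$ and $\varepsilon>0$,
\[
\#\cB_f\big(K;K^\kappa,K^{-1/2}(\log K)^{-2}\big)\ll_{\kappa,\varepsilon}K^{\frac74-\frac\kappa2+\varepsilon}.
\]
\end{itemize}
\end{theorem}

For alignments of this precision, the threshold $(\log t)^2$ is therefore lowered to $(\log t)^{3/2+\varepsilon}$ on almost all dyadic intervals. On a positive proportion of them it is lowered to $(\log t)^{1+\varepsilon}$.

\smallskip

\noindent\textsc{Remark:} These results fall short of improving \eqref{strip}, and they allow exceptional intervals. An improvement of \eqref{strip} would require excluding much coarser alignments, with $D_f(t;y)$ as large as a constant multiple of $y$. Our method does not do this.

\smallskip

The classical way to treat $y=(\log T)^\kappa$ with $\kappa<2$ is to take high moments, an idea that goes back to Linnik \cite{Li}. It bounds the measure of the exceptional $t\le T$ by $T^{1/\kappa+o(1)}$, which leaves room for exceptions in every dyadic interval. The closest result in spirit that we know is due to Bourgain, Ford, Konyagin and Shparlinski \cite{BFKS}. By different methods, they went below the exponent $2$ for the least non-vanishing Fermat quotient.

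\subsection{General strategy} The argument has four steps.

\subsubsection{Step 1: From alignments to gaps} An alignment at height $2^k$ prevents suitable linear forms $\sum_{m\le y}b_m\log m$ from having size about $2^{-k}$. It is then enough to construct linear forms of many different sizes. The use of square-summable rounding errors is in the spirit of Pisot \cite{P}. For Theorem \ref{arith}(i), unique factorization supplies enough linear forms.

\subsubsection{Step 2: An auxiliary function} For Theorem \ref{arith}(ii) we use the box principle to construct
\[
F(z)=\sum_{a/q}e_{a/q}\log(qz+a),\qquad e_{a/q}\in\{0,\pm1\},
\]
whose modulus falls from $2^{-K/4}$ to $2^{-3K/2}$ along a real interval. This requires about $K^2$ coefficients, and Farey fractions provide that many with $a,q\ll K$. The lower bound for $F$ adapts the use of Chebyshev polynomials by Borwein, Erd\'elyi and K\'os \cite{BEK}.

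\subsubsection{Step 3: Level sets} We show that only a small part of this descent can take place on a set of small measure. The proof ends with the sector argument familiar from Kolmogorov's theorem on conjugate functions.

\subsubsection{Step 4: Sampling} It follows that slightly more than $K$ sample points detect almost every order of magnitude of $F$. We take fractions $u/v$ with $v$ slightly larger than $K^{1/2}$. Then $F(u/v)$ is a linear form in logarithms of integers of size about $K\cdot K^{1/2}$, which explains the exponent $\frac32$.

\section{The reduction lemmas}

We first connect the deficiency to $D_f$.

\begin{lemma}\label{local}
Let $n\ge-1$, $\alpha\ge2$ and $\theta\in\R$. There is a completely multiplicative function $f$ with $|f|=1$ such that, for all real $t$ and $y\ge3$,
\[
D_f(t;y)\ll y^\alpha(\log y)^{n+2}\,\delta_{n,\alpha,\theta}(t).
\]
\end{lemma}

\begin{proof}
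Let $r=p^{-\alpha}\le\frac14$, $z=re^{i\phi}$ and $h_p(e^{i\phi})=\re\{e^{-i\theta}\Li_{n+1}(z)\}$. We claim that
\begin{equation}\label{Li}
|\Li_n(z)|\ge \frac r2\qquad\text{and}\qquad\left|\frac{\Li_{n-1}(z)}{\Li_n(z)}-1\right|\le\frac23 .
\end{equation}
For $n\ge0$ the power series give $|\Li_n(z)|\ge2r/3$ and $|\Li_{n-1}(z)-\Li_n(z)|\le4r/9$. For $n=-1$ we have $\Li_{-1}(z)=z/(1-z)^2$, and the quotient in \eqref{Li} is $(1+z)/(1-z)$. This proves the claim.

Let $\psi(\phi)$ be a continuous argument of $\Li_n(z)$. Since $\psi'=\re(\Li_{n-1}/\Li_n)$, we have $\frac13\le\psi'\le\frac53$, and so $\psi$ increases by exactly $2\pi$ over a period. Also
\[
\frac{d}{d\phi}h_p(e^{i\phi})=-|\Li_n(z)|\sin(\psi(\phi)-\theta).
\]
Hence $h_p$ is largest at the point $w_p$ where $\psi\equiv\theta\pmod{2\pi}$. Integrating from that point gives
\[
h_p(w_p)-h_p(e^{i\phi})\ge\tfrac{3}{10}\,r\big(1-\cos(\psi(\phi)-\theta)\big)\gg r\,|e^{i\phi}-w_p|^2 .
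\]
Let $f$ be completely multiplicative with $f(p)=\overline{w_p}$. By Kronecker's theorem, the supremum in the definition of the deficiency is $\sum_p(\log p)^{-n}h_p(w_p)$. Therefore
\begin{equation}\label{primes}
\delta_{n,\alpha,\theta}(t)\gg\sum_p\frac{|p^{it}-f(p)|^2}{p^\alpha(\log p)^n}.
\end{equation}
Finally, $|m^{it}-f(m)|\le\sum_{p^j\mid m}|p^{it}-f(p)|$, and this sum has $O(\log y)$ terms when $m\le y$. The Cauchy--Schwarz inequality yields
\[
D_f(t;y)\ll\log y\sum_{p\le y}\frac yp\,|p^{it}-f(p)|^2\le y^\alpha\log y\sum_{p\le y}\frac{|p^{it}-f(p)|^2}{p^\alpha},
\]
and the lemma follows from \eqref{primes}.
\end{proof}

\noindent\textsc{Remark:} For a fixed smooth $W\ge0$ supported in $[1,2]$ and $t\ge y$, RH gives $\sum\Lambda(m)m^{it}W(m/y)\ll\sqrt y\log t$. Since $f(p)\to e^{-i\theta}$, taking $y$ to be a large multiple of $(\log t)^2$ in \eqref{primes} gives \eqref{RH}. In the other direction, Dirichlet's theorem provides $y\le t\le e^{O_\alpha(y)}$ with $|p^{it}-1|\le y^{-\alpha}$ for all $p\le y$. For this $t$ we have $\delta_{n,\alpha,0}(t)\ll y^{1-\alpha}\ll(\log t)^{1-\alpha}$.

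\smallskip

The next lemma removes the target $f$ and produces the gaps.

\begin{lemma}[Gap lemma]\label{gap}
There is a set $\cK\subset\cB_f(K;y,\eta)$, omitting at most two of its elements, and there are real numbers $\xi_k(m)$, for $k\in\cK$ and $m\le y$, with the following properties.
\begin{itemize}
\item[(i)] $\sum_{m\le y}\xi_k(m)^2\le\pi^2\eta$.
\item[(ii)] If $\lambda=\sum_{m\le y}b_m\log m$ with $b_m\in\Z$, and $\big|\sum_{m\le y}b_m\xi_k(m)\big|\le\rho$, then $|\lambda|\notin(\rho2^{1-k},2^{-k}]$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\cB=\cB_f(K;y,\eta)$ is nonempty. For $k\in\cB$ choose $t_k\in[2^k,2^{k+1}]$ with $D_f(t_k;y)\le\eta$. Let $k_0=\min\cB$ and $\cK=\{k\in\cB:k\ge k_0+2\}$. For $k\in\cK$ put $\tau_k=t_k-t_{k_0}$. Then
\[
2^{k-1}\le\tau_k\le2^{k+1}\qquad\text{and}\qquad\sum_{m\le y}|m^{i\tau_k}-1|^2\le4\eta .
\]
Let $\xi_k(m)\in(-\pi,\pi]$ be congruent to $\tau_k\log m$ modulo $2\pi$. Since $|\xi_k(m)|\le\frac\pi2|m^{i\tau_k}-1|$, we obtain (i).

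In (ii), the distance from $\tau_k\lambda$ to $2\pi\Z$ is at most $\rho$. If $|\lambda|\le2^{-k}$, then $\tau_k|\lambda|\le2<\pi$, so this distance equals $\tau_k|\lambda|$. Hence $|\lambda|\le\rho2^{1-k}$.
\end{proof}

To verify the hypothesis of (ii) we use Hoeffding's inequality \cite{H}. For independent uniform signs $s_j$ and real $c_j$ with $\sum c_j^2\le V$, it states that
\begin{equation}\label{hoeff}
\mathbb P\Big(\Big|\sum_js_jc_j\Big|>\rho\Big)\le2\exp\big(-\rho^2/(2V)\big).
\end{equation}

\section{Linear forms over the primes}

In this section we prove Theorem \ref{arith}(i). Let $K$ be large and set
\[
y=K^\kappa,\qquad\eta=(\log K)^{-2},\qquad\rho=(\log K)^{-1/4},\qquad r=\lfloor K\log2/\log y\rfloor .
\]
Let $\cK$ and $\xi_k$ be given by Lemma \ref{gap}.

\subsection{A large separated set} Consider the numbers $\lambda=\sum_{p\in\mathcal P}s_p\log p$, where $\mathcal P$ is a set of $r$ primes up to $y$ and $s_p=\pm1$. They are distinct by unique factorization, and they lie in $[-K,K]$. Let $\cW$ be the set of those for which
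\[
\Big|\sum_{p\in\mathcal P}s_p\xi_k(p)\Big|\le\frac\rho2\qquad\text{for all }k\in\cK .
\]
By \eqref{hoeff}, for each $\mathcal P$ the proportion of rejected signs is at most $2K\exp\big(-(\log K)^{3/2}/(8\pi^2)\big)\le\frac12$. Thus $\#\cW\ge\binom{\pi(y)}r\ge(\pi(y)/r)^r$. Since $\pi(y)/r\gg K^{\kappa-1}$, we obtain
\begin{equation}\label{Wbig}
\#\cW\ge2^{(1-1/\kappa-o(1))K}.
\end{equation}
The difference of two distinct elements of $\cW$ is $\log(m/m')$ for distinct positive integers with $mm'\le y^{2r}\le4^K$. Its absolute value is therefore at least $\log(1+2^{-K})\ge2^{-K-1}$.

\subsection{Counting by scales} Let $R_j$ be the number of intervals $[l2^{-j},(l+1)2^{-j})$, $l\in\Z$, that meet $\cW$. Then
\[
R_0\le2K+1,\qquad R_{j+1}\le2R_j,\qquad R_j=\#\cW\quad(j>K).
\]
Let $L$ be the largest integer with $2\rho\le2^{-L}$, so that $L\to\infty$ with $K$. If $k\in\cK$, Lemma \ref{gap}(ii) shows that two elements of $\cW$ at distance at most $2^{-k}$ are at distance at most $2^{-k-L}$. Hence
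\[
R_{k+L}\le2R_k\qquad(k\in\cK).
\]
Start from $j=0$. Pass from $j$ to $j+L$ if $j\in\cK$ and to $j+1$ otherwise, and stop once $j>K$. There are at most $K+1-\#\cK$ short steps and at most $K/L+1$ long steps, and each step at most doubles $R_j$. Therefore
\[
\#\cW\le(2K+1)\,2^{K-\#\cK+K/L+2}.
\]
Comparison with \eqref{Wbig} gives $\#\cK\le(1/\kappa+o(1))K$. This proves Theorem \ref{arith}(i).

\section{The auxiliary function}\label{aux}

We now prepare the proof of Theorem \ref{arith}(ii). Fix $\frac32<\kappa\le2$, let $K$ be large, and set
\[
y=K^\kappa,\qquad\eta=K^{-1/2}(\log K)^{-2},\qquad A=7K,\qquad B=\frac{y}{6A}.
\]
Let $\cK$ and $\xi_k$ be given by Lemma \ref{gap} for these parameters, and put $\xi_k(0)=0$. We use two sets of reduced fractions,
\[
\cX=\{a/q:1\le a\le q\le A\},\qquad\cZ=\{u/v:\sqrt K\le v\le B,\ |u|\le5v\}.
\]
In sums over $x\in\cX$ we always write $x=a/q$. Note that $|uq+va|\le y$ for $a/q\in\cX$ and $u/v\in\cZ$, and that $12K^2\le\#\cX\le A^2$.

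\subsection{Construction}

\begin{lemma}\label{siegel}
There are $e_x\in\{0,\pm1\}$, $x\in\cX$, not all zero, with the following properties.
\begin{itemize}
\item[(i)] $\sum_xe_x=0$.
\item[(ii)] $\big|\sum_xe_x\,\xi_k(|uq+va|)\big|\le2^{-7}$ for all $k\in\cK$ and $u/v\in\cZ$.
\item[(iii)] The function $F(z)=\sum_xe_x\log(qz+a)$ satisfies $|F(z)|\le2^{-3K/2}$ for $3\le z\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $u/v\in\cZ$. The equation $uq+va=m$ determines $q$ modulo $v$, so it has at most $A/v+1\le8\sqrt K$ solutions $a/q\in\cX$. By Lemma \ref{gap}(i),
\[
\sum_x\xi_k(|uq+va|)^2\le16\sqrt K\,\pi^2\eta=16\pi^2(\log K)^{-2}.
\]
There are at most $K^3$ pairs $(k,u/v)$. By \eqref{hoeff}, at least half of the vectors $s\in\{\pm1\}^{\cX}$ therefore satisfy (ii) with $s$ in place of $e$. Call these vectors admissible.

Consider the $K+2$ linear forms
\[
\sigma_*(s)=\sum_xs_x\log(4q+a),\qquad\sigma_j(s)=\sum_x\frac{s_x}{(4+x)^j}\quad(0\le j\le K).
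\]
Their values lie in $[-2^K,2^K]$. Cover $[-2^K,2^K]^{K+2}$ by at most $2^{10K^2}$ cubes of side $2^{-3K}$. Since there are at least $2^{12K^2-1}$ admissible vectors, two distinct ones, $s$ and $s'$, are mapped into the same cube.

Put $e=(s-s')/2$. Then $e\ne0$ satisfies (ii), and each of the forms is at most $2^{-3K}$ in absolute value at $e$. As $\sigma_0(e)$ is an integer, (i) follows. For $|w|\le1$ we have
\[
|F(4+w)|=\Big|\sigma_*(e)-\sum_{j\ge1}\frac{(-w)^j}{j}\sum_x\frac{e_x}{(4+x)^j}\Big|\le(K+1)2^{-3K}+A^24^{-K},
\]
which gives (iii).
\end{proof}

\subsection{A lower bound} Let $x_0\in(0,1]$ be the least $x$ with $e_x\ne0$. From now on, sums over $x$ are restricted to $e_x\ne0$. With principal logarithms, $F$ is holomorphic in $\re z>-x_0$ and real on $(-x_0,\infty)$.

\begin{lemma}\label{lower}
There is an absolute constant $0<r\le\frac12$ with the following property. For large $K$ there are a real number $z_1\in[-x_0+\frac34r,\,-x_0+\frac54r]$ and a real polynomial $P$ of degree $O(K)$ such that
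\[
|F(z_1)|\ge2^{-K/4}\qquad\text{and}\qquad|F(z)-P(z)|\le2^{-3K}\quad\big(z_1-\tfrac r8\le z\le4\big).
\]
\end{lemma}

\begin{proof}
Let $r$ be fixed, to be chosen below, and put $R=4+x_0-r/2$. On the disc $|z-4|\le R$ we have $\re(z+x)\ge r/2$ and $|z+x|\le10$ for $x_0\le x\le1$. Hence $|F|\le K^3$ on this disc for large $K$.

Let $z_0=r-x_0$ and $F_0(w)=F(z_0+rw)$. Then $|F_0(w)|\le K^3$ for $|w|\le\frac12$, and
\[
F_0(w)=F_0(0)-\sum_{j\ge1}\frac{(-w)^j}{j}\,b_j,\qquad b_j=\sum_xe_xw_x^j,\qquad w_x=\frac r{r+x-x_0}\in(0,1].
\]
We show that some $b_j$ with small index is not too small.

Let $H=\lceil A\sqrt{2r}\rceil$, and let $U_{H-1}$ be the Chebyshev polynomial given by $U_{H-1}(\cos\phi)=\sin H\phi/\sin\phi$. Put
\[
Q(w)=w^2\big(U_{H-1}(\sqrt w)/H\big)^4 .
\]
This is a polynomial of degree $2H$ with $Q(0)=0$ and $Q(1)=1$. For $0\le w<1$ it satisfies
\[
0\le Q(w)\le H^{-4}\Big(\frac w{1-w}\Big)^2 .
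\]
Distinct elements of $\cX$ differ by at least $A^{-2}$. So if $x$ is the $l$-th point of the support of $e$ after $x_0$, then
\[
Q(w_x)\le H^{-4}\Big(\frac r{x-x_0}\Big)^2\le\frac{r^2A^4}{H^4l^2}\le\frac1{4l^2}.
\]
Since $w_{x_0}=1$, it follows that $\big|\sum_xe_xQ(w_x)\big|\ge1-\zeta(2)/4>\frac12$.

All zeros of $Q$ lie in $[0,1]$, so the sum of the absolute values of its coefficients is $|Q(-1)|\le(1+\sqrt2)^{4H}\le34^H$. Hence $|b_j|\ge\frac12\,34^{-H}$ for some $1\le j\le2H$. Cauchy's estimate now gives
\[
\max_{|w|=1/4}|F_0(w)|\ge\frac{34^{-H}\,4^{-2H}}{4H}\ge e^{-8H}.
\]

Let $M$ be the maximum of $|F_0|$ on $[-\frac14,\frac14]$. In the disc $|w|<\frac12$ slit along this segment, the harmonic measure of the slit is at least an absolute constant $\omega>0$ at all points with $|w|\le\frac14$. If $M\le1$, the maximum principle for $\log|F_0|$ gives $e^{-8H}\le M^\omega K^3$. In every case, then,
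\[
M\ge(e^{-8H}K^{-3})^{1/\omega}.
\]
As $H\le7K\sqrt{2r}+1$, a sufficiently small absolute $r$ gives $M\ge2^{-K/4}$ for large $K$. This provides $z_1$.

Finally, the interval $[z_1-r/8,4]$ lies in the disc $|z-4|\le R-r/8$, and $R\le5$. We may therefore take for $P$ the Taylor polynomial of $F$ at $4$, of degree a sufficiently large absolute multiple of $K$.
\end{proof}

\section{Level sets of real polynomials}

Markov's inequality allows a polynomial of degree $N$ to have logarithmic derivative of size $N^2$ at the last point where it crosses a given level. The next lemma shows that a descent this steep is possible only at a few levels.

\begin{lemma}\label{levels}
Let $P$ be a real polynomial of degree at most $N$, let $-1\le b<3$, and let $\ell_0<\ell_1$. Suppose that $|P(b)|\ge e^{\ell_1}$ and that $|P|\le e^{\ell_0}$ on $[3,4]$. For $\ell_0<\ell<\ell_1$ let $x(\ell)$ be the largest $x\in[b,3]$ with $|P(x)|=e^\ell$. Then, for every Borel set $E\subset[b,3]$ and $0<\varepsilon<\frac12$,
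\[
\big|\{\ell\in(\ell_0,\ell_1):x(\ell)\in E\}\big|\ll_\varepsilon N|E|^{\frac12-\varepsilon}.
\]
\end{lemma}

\begin{proof}
\emph{The envelope.} Let $d(x)$ be the distance from $x$ to $[b,3]$, and set
\[
\Phi(x)=\log(1+d(x)^2),\qquad g(x)=\log|P(x)|-2N\Phi(x).
\]
By the extremal property of Chebyshev polynomials, $|P(x)|\le e^{\ell_0}(2|2x-7|)^N$ for real $x\notin[3,4]$. For $x\ge4$ we have $2|2x-7|\le4d\le(1+d^2)^2$. For $x<3$ we have $2|2x-7|\le18+4d\le22(1+d^2)^2$. Consequently
\[
g\le\ell_0\ \text{ on }[3,\infty),\qquad g\le\ell_0+4N\ \text{ on }\R,\qquad g(x)\to-\infty\ \text{ as }|x|\to\infty .
\]
Define
\[
U(x)=\max\Big\{\ell_0,\ \sup_{x'\ge x}g(x')\Big\},\qquad\mu=-U'.
\]
The function $U$ is Lipschitz and nonincreasing, and $U\ge g$. The function $\mu$ is nonnegative and compactly supported, with $0<\int\mu\le4N$.

Since $g'$ is piecewise rational, $g$ has finitely many intervals of monotonicity. There is thus a finite union $\Gamma$ of disjoint bounded open intervals, not containing $b$ or $3$, such that $U=g$ on $\Gamma$ and $\mu=0$ outside $\overline\Gamma$. On $\Gamma$ we have $|P|\ge e^{\ell_0}$, so $\mu$ is Lipschitz on each component of $\Gamma$.

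For $\ell_0<\ell<\ell_1$ we have $g(x(\ell))=\ell$, and $g<\ell$ to the right of $x(\ell)$. Hence $U(x(\ell))=\ell$. The set in the lemma is therefore contained in $U(E)$, and $|U(E)|\le\int_E\mu$. By H\"older's inequality it suffices to prove that
\begin{equation}\label{Lp}
\int_\R\frac{\mu(x)^\beta}{1+x^2}\,dx\ll_\beta N^\beta\qquad(1<\beta<2).
\end{equation}

\smallskip
\emph{The Cauchy transform on $\Gamma$.} Put
\[
G(z)=\int_\R\frac{\mu(w)}{w-z}\,dw,\qquad\Pi_h(w)=\frac1\pi\frac h{w^2+h^2}\quad(h>0).
\]
For $x\in\R$ and $\gamma\in\mathbb C$ we have
\[
(\Pi_h*\log|\cdot-\gamma|)(x)=\tfrac12\log\big((x-\re\gamma)^2+(h+|\im\gamma|)^2\big)\ge\log|x-\gamma|.
\]
Summing over the zeros of $P$ gives $\Pi_h*\log|P|\ge\log|P|$.

The function $\Phi'$ is Lipschitz with constant $2$, and $\Phi(x+w)-\Phi(x)\le\log(2+2w^2)$. Hence
\[
\Phi(x+w)+\Phi(x-w)-2\Phi(x)\le2\min\{w^2,\log(2+2w^2)\},
\]
and so $\Pi_h*\Phi\le\Phi+C_1h$ with an absolute constant $C_1>0$. For $x\in\Gamma$ it follows that
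\[
(\Pi_h*U)(x)\ge(\Pi_h*g)(x)\ge g(x)-2C_1Nh=U(x)-2C_1Nh.
\]
On the other hand, differentiating in $h$ and integrating by parts, we find
\[
(\Pi_h*U)(x)-U(x)=-\frac1\pi\int_0^h\re G(x+is)\,ds.
\]
Since $\mu$ is Lipschitz near $x$, the function $G$ extends continuously to $x$ from the upper half-plane. Letting $h\to0$ we obtain, with $C=2\pi C_1$,
\begin{equation}\label{ReG}
\re G(x)\le CN\qquad(x\in\Gamma).
\end{equation}

\smallskip
\emph{The Cauchy transform in the half-plane.} Near an endpoint $x_*$ of a component of $\Gamma$, the function $G(z)$ is the sum of a real multiple of $\log(z-x_*)$ and a function continuous on the closed upper half-plane. Thus $\re G$ is continuous at $x_*$ with values in $[-\infty,\infty]$, and by \eqref{ReG} its value there is at most $CN$.

On each component of $\R\setminus\overline\Gamma$, the function $G$ is real and increasing. It is therefore bounded above by its limit at the right endpoint, which is at most $CN$. Since $G$ vanishes at infinity, the maximum principle gives $\re G\le CN$ in the whole upper half-plane.

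We also have $\im G>0$ there. Hence $\Psi=e^{i\pi/4}(CN-G)$ does not vanish and satisfies $|\arg\Psi|\le\pi/4$. For $1<\beta<2$ the harmonic function $\re\Psi^\beta$ is then positive, with
\[
\re\Psi^\beta\ge\cos(\pi\beta/4)\,|\Psi|^\beta\ge\cos(\pi\beta/4)\,(\im G)^\beta .
\]
A positive harmonic function dominates the Poisson integral of its boundary values, and $\im G$ has boundary values $\pi\mu$ almost everywhere. Evaluating at $z=i$, where $|\Psi(i)|\le(C+4)N$, proves \eqref{Lp}.
\end{proof}

\section{Sampling at Farey fractions}

In this section we prove Theorem \ref{arith}(ii), keeping the notation of Section \ref{aux}. By Lemmas \ref{siegel} and \ref{lower}, the polynomial $P$ satisfies the hypotheses of Lemma \ref{levels} with
\[
b=z_1,\qquad N\ll K,\qquad e^{\ell_0}=2^{-4K/3},\qquad e^{\ell_1}=2^{-K/3}.
\]

\subsection{Two small sets} Let $h=1/(B\sqrt K)$, and let $E_1$ be the set of $x\in[z_1,3]$ at distance greater than $h$ from $\cZ$. By Dirichlet's theorem, every $x$ satisfies $|x-u/v|\le1/(vB)$ for some reduced fraction with $1\le v\le B$. If $x\in E_1$, this fraction must have $v<\sqrt K$. Hence
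\[
|E_1|\ll\sum_{v<\sqrt K}v\cdot\frac1{vB}\le\frac{\sqrt K}B .
\]
Let $\gamma$ run over the complex zeros of $P$, with multiplicity, and let
\[
E_2=\Big\{x\in[z_1,3]:\sum_\gamma\min\Big(1,\frac{2h}{|x-\gamma|}\Big)\ge1\Big\}.
\]
Integrating the sum gives $|E_2|\ll Nh\log(1/h)$. Thus $E=E_1\cup E_2$ satisfies
\begin{equation}\label{Esmall}
|E|\ll K^{\frac32-\kappa}\log K.
\end{equation}
If $x\in[z_1,3]\setminus E$, there is $z\in\cZ$ with $|z-x|\le h$, and every zero of $P$ satisfies $|x-\gamma|>2h$. Consequently
\begin{equation}\label{close}
\Big|\log\frac{|P(z)|}{|P(x)|}\Big|\le\sum_\gamma\frac{2h}{|x-\gamma|}<1.
\end{equation}

\subsection{Conclusion} Let $k\in\cK$ with $K/2<k\le K$, and let $\ell$ satisfy
\begin{equation}\label{window}
2^{-k-4}<e^\ell<2^{-k-3}.
\end{equation}
Then $\ell_0<\ell<\ell_1$. We claim that $x(\ell)\in E$.

Suppose not, and choose $z=u/v\in\cZ$ as in \eqref{close} for the point $x(\ell)$. For large $K$ we have $z\in[z_1-r/8,4]$, so Lemma \ref{lower} gives
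\begin{equation}\label{hit}
2^{-k-6}<|F(z)|<2^{-k}.
\end{equation}
Since $z>-x_0$, the integers $uq+va$ with $e_{a/q}\ne0$ lie in $[1,y]$. By Lemma \ref{siegel}(i),
\[
F(z)=\sum_{a/q}e_{a/q}\log(uq+va).
\]
By Lemma \ref{siegel}(ii), this linear form satisfies the hypothesis of Lemma \ref{gap}(ii) with $\rho=2^{-7}$. That lemma contradicts \eqref{hit}, which proves the claim.

For different $k$, the conditions \eqref{window} define disjoint intervals of length $\log2$. Lemma \ref{levels} and \eqref{Esmall} now give
\[
\#\big(\cK\cap(K/2,K]\big)\ll_\varepsilon K|E|^{\frac12-\varepsilon}\ll_\varepsilon K^{\frac74-\frac\kappa2+\varepsilon}.
\]
The same bound holds with $\cB_f(K;y,\eta)$ in place of $\cK$. When $K$ is replaced by a smaller integer, $y$ decreases and $\eta$ increases, so the condition $D_f(t;y)\le\eta$ is preserved. Summing the bound over the integers $\lfloor K/2^j\rfloor$ completes the proof of Theorem \ref{arith}.

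\section{Applying the estimates to $\zeta(s)$}

We now prove Theorem \ref{main}. Let $f$ be the function of Lemma \ref{local}. Implied constants may depend on $n,\alpha,\nu$ and $\kappa$.

\subsection{The case $\nu>\alpha$} Fix $1<\kappa<\nu/\alpha$. Suppose that $K/\log K\le k\le K$ and that \eqref{goal} fails at some $t\in[2^k,2^{k+1}]$. By Lemma \ref{local},
\[
D_f(t;K^\kappa)\ll K^{\kappa\alpha-\nu}(\log K)^{n+2+\nu},
\]
and so $D_f(t;K^\kappa)\le(\log K)^{-2}$ for large $K$. By Theorem \ref{arith}(i), there are at most $(1/\kappa+o(1))K$ exceptional $k\le K$. Letting $\kappa\to\nu/\alpha$ proves part (i).

\subsection{The case $\nu>(3\alpha+1)/2$} Fix $\frac32<\kappa\le2$ with $\kappa\alpha-\nu<-\frac12$, and put $\eta=K^{-1/2}(\log K)^{-2}$. Let $\mathcal E_K$ be the set of $t\in[2^{K/2},2^{K+1}]$ at which \eqref{goal} fails. For large $K$, Lemma \ref{local} gives
\[
D_f(t;K^\kappa)\le\eta/4\qquad(t\in\mathcal E_K).
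\]
By Theorem \ref{arith}(ii), there are $O(K^{1-2c})$ exceptional $k\in(K/2,K]$, where $c=(2\kappa-3)/16$. Summing dyadically in $K$ gives the first assertion of part (ii).

For the second assertion, note that $D_1(t-t';K^\kappa)\le\eta$ whenever $t,t'\in\mathcal E_K$, where $D_1$ corresponds to the constant function $1$. Let $\cB=\cB_1(K;K^\kappa,\eta)$, and let $m_k$ be the supremum of $|\mathcal E_K\cap I|$ over closed intervals $I$ of length $2^k$. Then $m_1\le2$ and $m_{k+1}\le2m_k$.

If $1\le k\le K$ and $k\notin\cB$, no two points of $\mathcal E_K$ are at a distance in $[2^k,2^{k+1}]$. The intersection of $\mathcal E_K$ with an interval of length $2^{k+1}$ then has diameter at most $2^k$, so $m_{k+1}=m_k$. By Theorem \ref{arith}(ii),
\[
|\mathcal E_K|\le m_{K+1}\le2^{1+\#\cB}\le\exp\big(O(K^{1-2c})\big).
\]
Summing over powers of two $K\ll\log T$ completes the proof of Theorem \ref{main}.

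\end{document}
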